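\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wc}{W^{\rm cl}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Koetter/Vardy Duality for All Linear Tail-Biting Trellises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Koetter/Vardy duality says that the dual of a trellis built from independent characteristic generators is built from the complementary characteristic generators of the dual code.
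We extend it from these KV-trellises to all linear tail-biting trellises.
The selection of generators is replaced by a weighted selection, which transforms a characteristic matrix and its dual simultaneously.
Up to trivial factors, weighted selections correspond bijectively to the product trellises whose duals are products, and these include all non-mergeable linear trellises.
For any other linear trellis the same rule describes the reduced part of the dual.
As applications we determine which pairs of span lists belong to dual trellises of a given code, count the trellises for each pair, and characterize KV-trellises by a property of their paths.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Every linear tail-biting trellis is a product of elementary trellises, each given by a codeword and a span~\cite{KV02}.
For a code of length~$n$ and dimension~$k$, Koetter/Vardy~\cite{KV03} singled out~$n$ characteristic generators.
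The products of~$k$ independent ones are called KV-trellises, and all minimal trellises are among them.
The characteristic spans of the dual code are the reversed ones.
Koetter/Vardy conjectured that a selection of~$k$ independent characteristic generators always has an independent complementary selection in the dual code.

Gluesing-Luerssen/Weaver~\cite{GW10} showed that this depends on the choice of the characteristic matrices.
They proved it, for a suitable dual matrix, whenever the selection gives a minimal trellis \cite[Thm.~5.3]{GW10}.
In~\cite{GW11} they extended the result to all KV-trellises, with one dual matrix serving all selections from a given matrix.
The complementary selection then yields the dual trellis in the sense of Forney~\cite{Fo01}.
Duursma~\cite{Du15} expressed the duality of the two matrices by a matrix identity and confirmed a corrected lexicographic form of the conjecture.

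These duality theorems concern only trellises whose spans are characteristic.
Many non-mergeable trellises, such as BCJR-trellises obtained by the construction of Nori/Shankar~\cite{NS06}, are not of this kind, and their duals need not be reduced \cite[Exa.~4.13, Rem.~5.4]{GW10}.
Gluesing-Luerssen/Forney~\cite{GF13} gave a test for the reducedness of the dual.
They noted that a reduced dual does not force the KV-property, and that no intrinsic characterization of KV-trellises was known.
Conti/Boston~\cite{CB15} proved that the span list is an invariant of any linear trellis.
It is therefore natural to ask how the generators and spans of an arbitrary linear trellis are related to those of its dual.

In this paper we answer this question.
We attach weights to a selection of characteristic generators.
The weights prescribe row operations on a fixed characteristic matrix and on its dual, and some of these operations exchange the end points of two spans.
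Afterwards the selected rows and the complementary dual rows generate mutually dual trellises.
Our main result, Theorem~\ref{T-main}, shows that, up to trivial factors, every pair of mutually dual product trellises arises in this way exactly once.
It also covers all remaining linear trellises.
No assumption of minimality, independence or full support is made, and the duality theorems of~\cite{GW10,GW11} are recovered when all weights vanish.
We then count the dual pairs with prescribed span lists.
Their number is a polynomial in the field size that depends on the code only through its characteristic spans.
Finally, we show that a connected one-to-one linear trellis is a KV-trellis if and only if every zero-labeled path with at most~$n$ edges lies on a cycle.

Several ideas come from earlier work.
We unroll the trellis into a convolutional code, as in~\cite{Du15}, and use shortest bases, as in~\cite{Fo09}.
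The row operations follow the pivoting rule of the order basis algorithm of Beckermann/Labahn~\cite{BL94}.
The counting formula is analogous to Deodhar's decomposition of Bruhat cells~\cite{De85}.
A related existence problem, with degrees in place of spans, is solved for vector bundles on the projective line by Lin/Lysek~\cite{LL25}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\F=\F_q$, and let $\cC\subseteq\F^n$ be a code of dimension~$k$.
We use the time axis~$\Z$ and identify vectors in~$\F^n$ with $n$-periodic sequences.

A {\sl trellis\/}~$T$ consists of finite-dimensional state spaces $V_i=V_{i+n}$ and subspaces $E_i=E_{i+n}\subseteq V_i\times\F\times V_{i+1}$ of labeled edges.
Isomorphisms are linear, periodic and label-preserving.
Paths are bi-infinite unless stated otherwise, and a {\sl cycle\/} is an $n$-periodic path.
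The trellis {\sl represents\/} the code formed by the label sequences of its cycles.
It is {\sl one-to-one\/} if distinct cycles have distinct label sequences.
It is {\sl biproper\/} if it has no edge $(0,0,s)$ or $(s,0,0)$ with $s\neq0$, and {\sl non-mergeable\/} if identifying two states of some~$V_i$ always changes the code.
The states and edges that lie on cycles form the {\sl reduced part\/} of~$T$, and~$T$ is {\sl reduced\/} if it equals this part.
The linear trellises of~\cite{KV03,GW10} are exactly the reduced trellises in this terminology.

The {\sl dual\/}~$T^\circ$ has the dual spaces~$V_i^*$ as state spaces, and $(\hat s,b,\hat s')$ is an edge at time~$i$ if
\begin{equation}\label{e-dual}
  \hat s'(s')-\hat s(s)=ab\quad\text{for all }(s,a,s')\in E_i .
\end{equation}
If~$T$ represents~$\cC$, then~$T^\circ$ represents~$\cC^\perp$; see~\cite{Fo01}.
By~\eqref{e-dual}, if every state of one of the two trellises lies on a path, then the other one is biproper.

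A {\sl word\/} is a finitely supported sequence $u\in\F^{\Z}$.
The unit words are denoted by~$\eps_i$, and $\ip{u,v}=\sum_iu_iv_i$.
If $u\ne0$, its {\sl start\/}~$\alpha(u)$ and {\sl end\/}~$\omega(u)$ are its first and last nonzero positions.
Its {\sl span\/} is $(\alpha(u),\omega(u)]$, regarded as a pair of end points, and its {\sl length\/} is $\omega(u)-\alpha(u)$.
Let~$D$ be the shift by~$n$ positions to the right.
The {\sl fold\/} of~$u$ is $\bar u=\sum_{m\in\Z}D^mu\in\F^n$.
Put
\[
   U=\{\text{words }u\mid \bar u\in\cC\},\qquad \hat U=\{\text{words }v\mid \bar v\in\cC^\perp\}.
\]
A {\sl shortest basis\/} of a space~$W$ of words is an $\F$-basis~$\cB$ with $D\cB=\cB$ whose members have distinct starts and distinct ends.
It has the {\sl predictable span property}: a linear combination starts at the least start and ends at the largest end of the members involved.
In particular the spans of~$\cB$ are determined by~$W$.

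We will need products in which a span may wind around the time axis more than once.

\begin{defi}\label{D-prod}
Take finitely many words~$u$, each with an interval $[a_u,b_u]$ containing its support, and let~$\cB$ be the family of all their translates under powers of~$D$.
Let $z_1,\ldots,z_r\in\F^n$.
To each {\sl parameter\/} $(\xi,\zeta)\in\F^{\cB}\times\F^r$ assign the path with label sequence $\sum_u\xi_uu+\sum_m\zeta_mz_m$ whose state at time~$i$ is
\[
    \big((\xi_u)_{a_u<i\le b_u},\ \zeta\big).
\]
These paths form a trellis $P(\cB;z_1,\ldots,z_r)$, in which~$V_{i+n}$ is identified with~$V_i$ via~$D$.
Any trellis isomorphic to one of these is a {\sl product}.
The factors belonging to the~$z_m$ are {\sl loops}.
The loop with $z_m=0$ is the {\sl idle factor\/}~$Z$.
\end{defi}

Every path of a product, on any interval, comes from a parameter.
The cycles are the paths that come from parameters with $\xi_{Du}=\xi_u$ for all~$u$.
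Hence the product represents the code spanned by the~$\bar u$ and the~$z_m$.
Every state and every edge lies on the sum of a finitely supported path and a cycle.
The trellis $T\times Z$ consists of~$q$ disjoint copies of~$T$, and its dual is $T^\circ\times Z$.

We use the following factorization theorem.

\begin{theo}[\cite{KV02}; see also \cite{CB15}]\label{T-fact}
Every reduced trellis is a product in which $b_u-a_u<n$ for all~$u$.
\end{theo}

For any trellis~$T$ let $W(T)$ be the space of label sequences of its finitely supported paths.
For a product this is the space spanned by~$\cB$.

Conversely, let $W\subseteq U$ have a shortest basis~$\cB$.
Give each $u\in\cB$ the interval $[\alpha(u),\omega(u)]$, and choose a basis $z_1,\ldots,z_\ell$ of a complement of $\overline W=\{\bar w\mid w\in W\}$ in~$\cC$.
Define
\[
     T_{\cC}(W)=P(\cB;z_1,\ldots,z_\ell).
\]
This trellis represents~$\cC$.
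Its {\sl span list\/} consists of the spans of~$\cB$, up to translation by multiples of~$n$.
Let~$W_{<i}$ and~$W_{\ge i}$ consist of the words in~$W$ supported before~$i$ and from~$i$ on, respectively.
By the predictable span property,
\begin{equation}\label{e-state}
   \text{the path of $w\in W$ has state zero at time }i\iff w\in W_{<i}+W_{\ge i}.
\end{equation}

\begin{lemma}\label{L-prod}
{\rm(a)} Up to isomorphism, $T_\cC(W)$ depends only on~$\cC$ and~$W$.
It is reduced if and only if all its spans have length less than~$n$.
It is one-to-one if and only if the folds~$\bar u$, one for each $D$-orbit in~$\cB$, are linearly independent.

{\rm(b)} If~$T$ is a biproper product representing~$\cC$, then $W(T)$ has a shortest basis and $T\cong T_\cC(W(T))\times Z^t$ for some $t\ge0$.
\end{lemma}

\begin{proof}
(a) By~\eqref{e-state}, the part without loops has state spaces $W/(W_{<i}+W_{\ge i})$, and its edges are traced by the words $w\in W$.
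So it does not depend on~$\cB$.
In any product we may apply an invertible linear transformation to $(z_1,\ldots,z_r)$.
We may also add a multiple~$\mu\bar u$, $u\in\cB$, to~$z_m$, because this amounts to adding~$\mu\zeta_m$ to~$\xi$ on the orbit of~$u$.
If the~$z_m$ span~$\cC$ modulo~$\overline W$, these operations turn them into any prescribed basis of a complement, followed by zeros.
This proves the first claim.

The edge at time~$i$ involves the~$\xi_u$ with $a_u\le i\le b_u$.
If all lengths are less than~$n$, these~$u$ lie in distinct orbits, and the edge lies on a cycle.
Otherwise the two states of some edge show $\xi_u\neq\xi_{Du}$ for some~$u$, and that edge lies on no cycle.
The last claim follows from the description of the cycles.

(b) Among the factors with $a_u=b_u$, discard the zero words and keep only one nonzero word at each position where there is one.
This does not change~$T$.
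If a remaining word~$u$ vanished at~$a_u$, or if two remaining words had the same~$a_u$, we would obtain an edge $(0,0,s)$ with $s\neq0$.
The same holds at the right end points.
Hence~$\cB$ is a shortest basis with intervals $[\alpha(u),\omega(u)]$.
Now normalize the loops as in~(a).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weighted Selections of Characteristic Generators}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $i\in\Z$ choose a word $x_i\in U$ that starts at~$i$ and has the least possible end~$f(i)$, in such a way that $x_{i+n}=Dx_i$.
Since $\eps_i-\eps_{i+n}\in U$, we have $i\le f(i)\le i+n$.
If~$\cC$ has full support, then the spans $(i,f(i)]$, read modulo~$n$, are the characteristic spans.
The possible matrices with rows $\bar x_0,\ldots,\bar x_{n-1}$ are then the characteristic matrices of~$\cC$, up to row order; see \cite[Sec.~2]{GW11}.
We fix one choice of the~$x_i$.

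The next lemma is a form of the known duality of characteristic matrices~\cite{GW11,Du15}.
We include a short proof.

\begin{lemma}\label{L-char}
The map~$f$ is a permutation of~$\Z$, and $(x_i)$ is a shortest basis of~$U$.
The space~$\hat U$ has a shortest basis $(y_i)$ with $y_{i+n}=Dy_i$ such that~$y_i$ has span $(f(i)-n,\,i]$ and
\begin{equation}\label{e-pair}
    \ip{x_j,y_i}=\delta_{i,j}-\delta_{i,j+n}\quad\text{for all }i,j\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
If $i<j$ and $f(i)=f(j)$, then subtracting a multiple of~$x_j$ would shorten~$x_i$.
Thus~$f$ is injective, and since $f(i+n)=f(i)+n$ it is bijective.
The first entry of a nonzero $u\in U$ can be cancelled by a multiple of~$x_{\alpha(u)}$ without increasing the end.
Hence the~$x_i$ span~$U$.

Define the $m$-th entry of~$y_i$ to be the coefficient of~$x_i$ in $\eps_m-\eps_{m+n}$.
By the predictable span property it vanishes unless $f(i)-n\le m\le i$, and it is nonzero at both extremes.
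For every word~$w$, the number $\ip{w,y_i}$ is the coefficient of~$x_i$ in $(1-D)w$.
This gives~\eqref{e-pair}.
Summing~\eqref{e-pair} over a residue class of~$j$ shows $y_i\in\hat U$.

For $v\in\hat U$ put $\eta_j=\sum_{m\ge0}\ip{x_{j+mn},v}$.
Almost all~$\eta_j$ vanish, since $\bar v\in\cC^\perp$.
By~\eqref{e-pair} the word $v-\sum_i\eta_iy_i$ is orthogonal to~$U$, and in particular to all $\eps_m-\eps_{m+n}$.
It is therefore periodic, and hence zero.
\end{proof}

\begin{defi}\label{D-sel}
Let $A\subseteq\Z$ satisfy $A+n=A$, and put $A_0=A\cap\{0,\ldots,n-1\}$.
A {\sl pair\/} is a tuple $(a,c)$ with $a\in A$, $c\notin A$ and $a<c$.
A {\sl weighted selection\/} $(A,\lambda)$ assigns to each pair a weight $\lambda(a,c)=\lambda(a+n,c+n)\in\F$, which is zero when $c-a$ is large.

Start with $u_i=x_i$, $v_i=y_i$ and $g=f$.
In round $d=1,2,\ldots$ process all pairs $(a,c)$ with $c-a=d$; these pairs are disjoint.
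Write $\lambda=\lambda(a,c)$, and use the old values on all right-hand sides.
Put
\[
     u_a\leftarrow u_a+\lambda u_c,\qquad v_c\leftarrow v_c-\lambda v_a .
\]
If $\lambda\neq0$ and $g(a)<g(c)$, put in addition
\[
     u_c\leftarrow-\lambda^{-1}u_a,\qquad v_a\leftarrow\lambda^{-1}v_c,
\]
and interchange $g(a)$ and~$g(c)$.
In this case we speak of an {\sl exchange}.
With the final values, let $W_{A,\lambda}$ be spanned by the~$u_a$, $a\in A$, and let $\hat W_{A,\lambda}$ be spanned by the~$v_c$, $c\notin A$.
\end{defi}

The map $i\mapsto g(i)-i$ stays $n$-periodic, and its sum over a period never changes.

\begin{lemma}\label{L-spans}
After each round~$d$, the families $(u_i)$ and $(v_i)$ are $D$-invariant bases of~$U$ and~$\hat U$ that satisfy~\eqref{e-pair}.
For all $i\in\Z$, $a\in A$ and $c\notin A$,
\begin{equation}\label{e-inv}
\begin{aligned}
   \omega(u_i)&=g(i),  &\qquad \alpha(u_a)&=a, &\qquad \alpha(u_c)&\ge c-d,\\
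   \alpha(v_i)&=g(i)-n,&\qquad \omega(v_c)&=c, &\qquad \omega(v_a)&\le a+d.
\end{aligned}
\end{equation}
Moreover, $W=W_{A,\lambda}$ and $\hat W=\hat W_{A,\lambda}$ satisfy
\begin{equation}\label{e-orth}
    \hat W=\hat U\cap W^\perp,\qquad W=U\cap\hat W^\perp .
\end{equation}
\end{lemma}

\begin{proof}
A round multiplies the family $(u_i)$ by an invertible block diagonal matrix that commutes with the index shift by~$n$.
It multiplies $(v_i)$ by the inverse transpose.
This preserves the basis property and~\eqref{e-pair}.

The relations~\eqref{e-inv} hold for $d=0$.
Consider a pair in round~$d$.
Before the round we have $\alpha(u_c)\ge c-d+1>a$ and $\omega(v_a)\le a+d-1<c$.
So the new~$u_a$ starts at~$a$, and the new~$v_c$ ends at~$c$.
After an exchange, the new~$u_c$ starts at $a=c-d$ and the new~$v_a$ ends at $c=a+d$.
For $\lambda\ne0$, the word $u_a+\lambda u_c$ ends at $\max\{g(a),g(c)\}$, and $v_c-\lambda v_a$ starts at $\min\{g(a),g(c)\}-n$.
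This agrees with the update of~$g$, as do the end of the new~$u_c$ and the start of the new~$v_a$.

By~\eqref{e-pair}, a finite sum $\sum_i\eta_iv_i$ is orthogonal to~$W$ if and only if $\eta_a=\eta_{a+n}$ for all $a\in A$.
This means that~$\eta$ vanishes on~$A$.
The second identity in~\eqref{e-orth} follows in the same way.
\end{proof}

Thus $(u_a)_{a\in A}$ and $(v_c)_{c\notin A}$ are shortest bases, and we may define
\[
    T_{A,\lambda}=T_\cC(W_{A,\lambda}),\qquad \hat T_{A,\lambda}=T_{\cC^\perp}(\hat W_{A,\lambda}).
\]
Their spans are
\begin{equation}\label{e-lists}
     (a,\,g(a)]\ \text{ for }a\in A\qquad\text{and}\qquad(g(c)-n,\,c]\ \text{ for }c\notin A .
\end{equation}
Modulo~$n$, the second list consists of the reversals of the unselected spans $(c,g(c)]$.
This is the rule of Koetter/Vardy with~$g$ in place of~$f$.
We can now state the main result.

\begin{theo}\label{T-main}
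Let $\cC\subseteq\F^n$ be any linear code.
\begin{enumerate}
\item[\rm(a)] For every weighted selection, $(T_{A,\lambda})^\circ\cong\hat T_{A,\lambda}$.
If $|A_0|=k$, then the~$k$ selected rows~$\bar u_a$ are linearly independent if and only if the $n-k$ complementary rows~$\bar v_c$ are.
In that case neither trellis has loops.
\item[\rm(b)] Let~$T$ represent~$\cC$.
Assume that~$T$ and~$T^\circ$ are both products (for instance, both reduced), or that~$T$ is reduced and non-mergeable.
Then there are a unique weighted selection $(A,\lambda)$ and a unique $t\ge0$ such that $T\cong T_{A,\lambda}\times Z^t$.
Consequently $T^\circ\cong\hat T_{A,\lambda}\times Z^t$.
\item[\rm(c)] Let~$T$ be an arbitrary reduced trellis representing~$\cC$.
Then there is a weighted selection $(A,\lambda)$ such that $T_{A,\lambda}$ arises from~$T$ by merging states and $W(T^\circ)=\hat W_{A,\lambda}$.
The reduced part of~$T^\circ$ is a product of loops and of those~$v_c$, $c\notin A$, that have length less than~$n$.
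\end{enumerate}
\end{theo}

For $\lambda=0$ and~$k$ independent rows, part~(a) is the duality theorem of~\cite{GW11}, which contains \cite[Thm.~5.3]{GW10}.
Parts~(b) and~(c) will be proved in the next section.

\begin{proof}[Proof of part {\rm(a)}]
Write $W,\hat W$ for the two spaces, $V_i,\hat V_i$ for the state spaces, and $E_i,\hat E_i$ for the edge spaces.
Let~$\cP$ be the space of sequences $p=w+z$, where $w\in W$ and~$z$ is a combination of the loop vectors of~$T_{A,\lambda}$.
Each $p\in\cP$ determines a parameter with finitely supported~$\xi$, and thus a path.
Every edge lies on such a path.
Define~$\hat\cP$ in the same way.

1) We construct a pairing of the state spaces.
For $p=w+z\in\cP$ and $\hat p=\hat w+\hat z\in\hat\cP$ put
\[
    \beta_i(p,\hat p)=\gamma_i+\sum_{j<i}(p_j\hat p_j-z_j\hat z_j),
    \quad\text{where }\gamma_0=0,\ \ \gamma_{i+1}=\gamma_i+z_i\hat z_i .
\]
The sum is finite, and~$\gamma$ is $n$-periodic because $z\in\cC$ and $\hat z\in\cC^\perp$.
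The forms~$\beta_i$ are bilinear and satisfy $\beta_{i+n}(Dp,D\hat p)=\beta_i(p,\hat p)$ as well as
\begin{equation}\label{e-beta}
    \beta_{i+1}(p,\hat p)-\beta_i(p,\hat p)=p_i\hat p_i .
\end{equation}
Suppose that~$p$ has state zero at time~$i$.
By~\eqref{e-state}, $p=w'+w''$ with $w'\in W_{<i}$ and $w''\in W_{\ge i}$.
Then $\beta_i(p,\hat p)=\ip{w',\hat w}+\ip{w',\hat z}=0$.
The same argument applies to~$\hat p$.
Hence~$\beta_i$ induces a pairing $V_i\times\hat V_i\to\F$.

2) This pairing is non-degenerate.
Suppose $\beta_i(p,\hat p)=0$ for all $p\in\cP$.
Let~$r$ be the sequence that agrees with~$\hat p$ before time~$i$ and is zero from time~$i$ on.
Then $\ip{w,r}=0$ for all $w\in W$.
So $(1-D)r$ is a word orthogonal to~$W$, and its fold is $-\hat z\in\cC^\perp$.
By~\eqref{e-orth} it lies in~$\hat W$.
The loop vectors span a complement of the folds of~$\hat W$, and therefore $\hat z=0$.

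Now~$r$ is itself a word, and $\ip{p,r}=\beta_i(p,\hat p)=0$ for all $p\in\cP$.
Since~$\overline W$ and the loop vectors span~$\cC$, this gives $r\in\hat U\cap W^\perp=\hat W$.
By~\eqref{e-state}, $\hat p=r+(\hat p-r)$ has state zero at time~$i$.
The other side is symmetric.

3) We may thus identify $\hat V_i$ with~$V_i^*$.
By~\eqref{e-beta}, $\hat E_i$ is contained in the edge space of the dual, which has dimension $\dim V_i+\dim V_{i+1}+1-\dim E_i$.
Let $I^A$ be the indicator function of~$A$.
The~$u_a$ start exactly at the points of~$A$, and the~$v_c$ end exactly at the other points.
Hence
\[
    \dim E_i=\dim V_i+I^A_i,\qquad \dim\hat E_i=\dim V_{i+1}+1-I^A_i .
\]
So the inclusion is an equality, and the trellises are dual.

4) Let~$\ell$ and~$\hat\ell$ be the numbers of loops of the two trellises.
Summing $\dim V_i=\dim\hat V_i$ over a period and using~\eqref{e-lists}, we obtain
\[
     n(\hat\ell-\ell+n-|A_0|)=\sum_{i=0}^{n-1}(g(i)-i).
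\]
The right-hand side does not depend on $(A,\lambda)$.
For $A=\Z$ we have $\ell=0$ and $\hat\ell=n-k$.
Therefore $\hat\ell-\ell=|A_0|-k$ in all cases.
For $|A_0|=k$ the two independence statements mean $\ell=0$ and $\hat\ell=0$, so they are equivalent.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Weighted Selection of a Trellis}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section~$T$ is a product representing~$\cC$, and $W=W(T)\subseteq U$.
We will find the weights by approximating the characteristic generators by words in~$W$.
With $\alpha(0)=\infty$, define
\[
    \nu(u)=\sup\{\alpha(u-w)\mid w\in W\}\ \text{ for }u\in U,\qquad \Wc=\{u\in U\mid\nu(u)=\infty\}.
\]
Then~$\Wc$ is a $D$-invariant subspace containing~$W$.
The spaces~$W$ and~$\Wc$ have the same set of starts and are orthogonal to the same words.

\begin{lemma}\label{L-closed}
{\rm(a)} There is an~$N$ such that every nonzero $u\in U$ with $\nu(u)>\omega(u)+N$ lies in~$\Wc$.

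{\rm(b)} If~$T$ is non-mergeable, or if~$T^\circ$ is a product, then~$T$ is biproper and $\Wc=W$.
\end{lemma}

\begin{proof}
(a) Let $K_i^m\subseteq V_i$ be the space of states at which a zero-labeled path with~$m$ edges begins.
These spaces decrease with~$m$ and are periodic in~$i$.
So there is an~$N$ with $K_i^{N}=K_i^{N+1}$ for all~$i$.
Each state in~$K_i^N$ has a zero-labeled edge into~$K_{i+1}^N$, and hence begins an infinite zero-labeled path.

Let $\nu(u)>\omega(u)+N$.
Some finitely supported path has the same labels as~$u$ up to position $\omega(u)+N$.
Its state at time $\omega(u)+1$ lies in $K^N_{\omega(u)+1}$.
Thus there is a path~$p$ that is zero in the distant past and has label sequence~$u$.
Its loop coordinates vanish.
Truncating its parameter gives words in~$W$ that agree with~$u$ arbitrarily far, so $u\in\Wc$.

(b) We first show that~$T$ is biproper and that
\begin{equation}\label{e-per}
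    s_{j+n}=s_j\ \text{ along every zero-labeled path with states }(s_j)_{j\ge i}.
\end{equation}
Let~$T$ be non-mergeable.
Let~$H_j$ be the columns of a parity check matrix of~$\cC$, repeated periodically.
We label the states by partial syndromes, as in the BCJR-construction~\cite{NS06}.
For $0\le i<n$ put
\[
   \phi_i(\xi,\zeta)=\sum_{a_u<i\le b_u}\xi_u\sum_{j<i}\ip{u,\eps_j}H_j
                      +\sum_m\zeta_m\sum_{0\le j<i}\ip{z_m,\eps_j}H_j ,
\]
and extend periodically.
All~$\bar u$ and~$z_m$ are codewords, so every edge $(s,a,s')\in E_i$ satisfies $\phi_{i+1}(s')=\phi_i(s)+aH_i$.
This rule survives the identification of two states with the same value of~$\phi_i$, and it forces every cycle to be labeled by a codeword.
Hence each~$\phi_i$ is injective.
This gives biproperness and~\eqref{e-per}.

Now let~$T^\circ$ be a product.
Each of its states lies on a path, so~$T$ is biproper.
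For $(s_j)$ as in~\eqref{e-per} and any path of~$T^\circ$ with states~$\hat s_j$, the value $\hat s_j(s_j)$ is independent of $j\ge i$, by~\eqref{e-dual}.
Hence a state in~$V_j^*$ that lies on a finitely supported path vanishes on~$s_j$ and, by shifting that path, on~$s_{j+n}$.
A state that lies on a cycle takes the same value on both.
These two kinds of states span~$V_j^*$, and~\eqref{e-per} follows.

Finally let $0\neq u\in\Wc$, and take the path~$p$ from~(a), with states~$s_j$.
Choose a cycle~$\pi$ with labels~$\bar u$.
The sum $p'=\sum_{m\ge0}D^mp-\pi$ is finite at each time.
It is a path whose labels vanish at all large times, and its states satisfy $s'_{j+n}-s'_j=s_{j+n}$.
By~\eqref{e-per}, $s_j=0$ for all large~$j$.
So~$p$ is finitely supported and $u\in W$.
\end{proof}

\begin{lemma}\label{L-unique}
There is exactly one weighted selection with $W_{A,\lambda}=\Wc$.
\end{lemma}

\begin{proof}
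By Lemma~\ref{L-spans}, $A$ has to be the set of starts of the nonzero words in~$W$.
With this~$A$, a finite value of~$\nu$ never lies in~$A$, and $\nu(x_c)=c$ for $c\notin A$.
The set $\{u\mid\nu(u)\ge c\}$ is the subspace $W+U_{\ge c}$, in which $W+U_{\ge c+1}$ has codimension at most one.
Consider the following condition on the words after round~$d$:
\begin{equation}\label{e-Id}
     \nu(u_c)=c\ \text{ for all }c\notin A,\qquad \nu(u_a)>a+d\ \text{ for all }a\in A .
\end{equation}

1) There is exactly one way to choose the weights, round by round, so that~\eqref{e-Id} always holds.
It holds for $d=0$; assume it for $d-1$.
If $a$ and $a+d$ lie in~$A$, then $\nu(u_a)>a+d$ automatically.
If $c=a+d\notin A$, then exactly one $\lambda\in\F$ satisfies $\nu(u_a+\lambda u_c)>c$.
If this~$\lambda$ is nonzero, then the old~$u_a$ has $\nu(u_a)=c$.
So the new~$u_c$ satisfies $\nu(u_c)=c$, whether or not an exchange occurs.
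By uniqueness, the weights are periodic.

2) These weights vanish for large~$d$.
Indeed, $u_c\notin\Wc$, and so Lemma~\ref{L-closed}(a) gives $g(c)-c\ge-N$ after every round.
We also have $g(a)-a\ge0$, and the sum of $g(i)-i$ over a period is constant.
Hence $g(a)-a$ is bounded independently of~$d$.
For large~$d$ we get $\nu(u_a)>g(a)+N$, so that $u_a\in\Wc$ for all $a\in A$.
From then on all weights are zero.

A nontrivial combination of the~$u_c$, $c\notin A$, has finite value of~$\nu$, namely the least index involved.
Since $(u_i)$ is a basis of~$U$, it follows that $W_{A,\lambda}=\Wc$.

3) Conversely, let $W_{A,\lambda}=\Wc$.
By~1) it suffices to prove~\eqref{e-Id} for all~$d$.
For the final words we have $\nu(u_a)=\infty$, whereas $c'=\nu(u_c)$ is finite and not in~$A$.
Choose $w\in W$ such that $u_c-w$ starts at~$c'$.
For $j\notin A$ the word~$v_j$ is orthogonal to~$w$ and ends at~$j$.
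Thus~$c'$ is the least $j\notin A$ with $\ip{u_c,v_j}\ne0$, and~\eqref{e-pair} gives $c'=c$.
So~\eqref{e-Id} holds for large~$d$.

We descend from~$d$ to $d-1$.
For a pair in round~$d$, the old words $(u_a,u_c)$ are given in terms of the new words $u'_a,u'_c$ by
\[
     (u_a'-\lambda u_c',\ u_c')\qquad\text{or}\qquad(-\lambda u_c',\ u_c'+\lambda^{-1}u_a').
\]
In both cases $\nu(u_a)\ge c=a+d$ and $\nu(u_c)=c$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}{\rm(b)}]
In either case~$T$ is a product, by Theorem~\ref{T-fact}.
Lemmas~\ref{L-closed}(b) and~\ref{L-prod}(b) give $W=\Wc$ and $T\cong T_\cC(W)\times Z^t$.
Lemma~\ref{L-unique} provides $(A,\lambda)$.
Any isomorphism $T\cong T_{A,\lambda}\times Z^t$ implies $W=W_{A,\lambda}$.
So $(A,\lambda)$ is unique, and the state dimensions determine~$t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}{\rm(c)}]
Write $T=P(\cB;z_1,\ldots,z_r)$, take $(A,\lambda)$ from Lemma~\ref{L-unique}, and put $T'=T_{A,\lambda}=T_\cC(\Wc)$.

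1) Map each $u\in\cB$ to its finitely supported path in~$T'$.
By~\eqref{e-state}, the states of this path vanish outside $(a_u,b_u]$.
Map each~$z_m$ to a cycle of~$T'$ with labels~$z_m$.
Linear extension gives maps of the state spaces that carry edges of~$T$ to equally labeled edges of~$T'$.

We claim that every edge of~$T'$, say at time~$i$, is an image.
The~$z_m$ span~$\cC$ modulo~$\overline W$, so the loop coordinates of the chosen cycles span all loop coordinates of~$T'$.
It therefore suffices to consider an edge on the path of some $w'\in\Wc$.
Choose $w\in W$ with $\alpha(w'-w)>i$.
By~\eqref{e-state} the path of~$w$ contains the same edge.
Thus~$T'$ is a quotient of~$T$, that is, it arises by merging states.

2) A word~$v$ lies in $W(T^\circ)$ if and only if it is orthogonal to the label sequence~$p$ of every path of~$T$.
Necessity follows by summing~\eqref{e-dual}.
For sufficiency, note that $\sum_{j<i}p_j\ip{v,\eps_j}$ depends only on the state of the path at time~$i$, because a path through the zero state can be continued by zero.
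These functionals on the~$V_i$ form a path of~$T^\circ$ with labels~$v$, whose states vanish outside the span of~$v$.
Hence, by~\eqref{e-orth},
\[
    W(T^\circ)=\hat U\cap W^\perp=\hat U\cap(\Wc)^\perp=\hat W_{A,\lambda}.
\]

3) The reduced part~$T^*$ of~$T^\circ$ is biproper and represents~$\cC^\perp$.
By Theorem~\ref{T-fact}, $W(T^*)$ is spanned by words of length less than~$n$.
By~2) and the predictable span property, these are combinations of words~$v_c$ of length less than~$n$.
Conversely, the path of such a~$v_c$ has its nonzero edges within~$n$ consecutive positions.
They lie on the cycle obtained by summing its translates, so $v_c\in W(T^*)$.
Lemma~\ref{L-prod} completes the proof.
\end{proof}

\begin{exa}
The binary code of length~$5$ in \cite[Exa.~4.13]{GW10} has the characteristic generators
\[
 x_0=\eps_0+\eps_1+\eps_2,\quad x_1=\eps_1+\eps_2+\eps_3,\quad x_2=\eps_2+\eps_3+\eps_6,\quad
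 x_3=\eps_3+\eps_4,\quad x_4=\eps_4+\eps_5 .
\]
Take $A_0=\{1,2,3\}$, with weight~$1$ at $(3,4)$, $(2,4)$ and their translates, and weight zero elsewhere.
The only exchange occurs at $(3,4)$.
The selected rows become $01110$, $01101$ and $10010$, which generate the non-mergeable trellis of that example.
Since $g(4)=4$, the dual has the spans $(-3,0]$ and $(-1,4]$.
The second one has length~$5$.
This accounts for the non-reduced dual found in \cite[Rem.~5.4]{GW10}.
\end{exa}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Span Lists of Dual Trellises}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The permutation~$g$ can be followed without the generators.
Fix~$A$, start with $g=f$, and go through the pairs by increasing $c-a$, treating translates by~$n$ together.
If $g(a)>g(c)$ when $(a,c)$ is reached, call the pair {\sl free\/} and leave~$g$ unchanged.
Otherwise one may interchange $g(a)$ and $g(c)$.
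An {\sl exchange pattern\/}~$\Sigma$ for~$A$ is a run of this process with finitely many interchanges, up to translation.
Let $e(\Sigma)$ be their number, and let $r(\Sigma)$ be the number of free pairs up to translation.
The latter is finite, because $g(i)-i$ stays bounded during the run.

\begin{theo}\label{T-count}
Let $\cS$ and $\hat\cS$ be span lists, and let~$A$ be the periodic set of starts of~$\cS$.
Up to isomorphism and idle factors, the number of trellises~$T$ of~$\cC$ such that~$T$ and~$T^\circ$ are products with span lists~$\cS$ and~$\hat\cS$ is
\[
     \sum_\Sigma\,(q-1)^{e(\Sigma)}q^{\,r(\Sigma)} .
\]
The sum is over the exchange patterns for~$A$ whose final permutation gives~$\cS$ and~$\hat\cS$ in~\eqref{e-lists}.
In particular, whether $(\cS,\hat\cS)$ occurs depends only on~$f$, and not otherwise on the code or the field.
\end{theo}

\begin{proof}
By Theorem~\ref{T-main}(a) and~(b) we have to count weight functions.
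A weight function has pattern~$\Sigma$ if and only if it is nonzero at the exchanges of~$\Sigma$ and zero at all other pairs that are not free.
At the free pairs it is arbitrary.
\end{proof}

In contrast to the case of KV-trellises, the code and~$\cS$ do not determine~$\hat\cS$.

\begin{exa}\label{E-six}
Let $\cC\subseteq\F_2^6$ be spanned by $100100$, $010010$ and $001001$, so that $x_i=\eps_i+\eps_{i+3}$.
Take $A_0=\{0,4,5\}$, with weight~$1$ at the listed pairs and their translates and weight zero elsewhere.
Modulo~$6$ we obtain
\[
\begin{array}{l|c|c|c}
 \text{pairs}&\bar u_0&\cS&\hat\cS\\\hline
 \text{none}&100100&(0,3],\,(4,1],\,(5,2]&(4,1],\,(5,2],\,(0,3]\\
 (0,1)&110110&(0,4],\,(4,1],\,(5,2]&(3,1],\,(5,2],\,(0,3]\\
 (0,2)&101101&(0,5],\,(4,1],\,(5,2]&(4,1],\,(3,2],\,(0,3]\\
 (0,1),\,(0,2)&111111&(0,5],\,(4,1],\,(5,2]&(3,1],\,(4,2],\,(0,3]
\end{array}
\]
In each line $\bar u_4=010010$ and $\bar u_5=001001$.
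So all four trellises and their duals are reduced and one-to-one.
The last two trellises have the same span list, but their duals do not.
\end{exa}

If both trellises are to be one-to-one, the linear dependencies in the characteristic matrix enter as well.
For each exchange and each free pair of a pattern, record the {\sl move\/} $b\to b'$ in $\Z/n\Z$, where $b>b'$ are the two values of~$g$ involved.
The move is applicable to a set $J\subseteq\Z/n\Z$ if $b\in J$ and $b'\notin J$, and it replaces~$b$ by~$b'$.

\begin{prop}\label{P-one}
Let $q\ge3$ and $|A_0|=k$, and let~$\Sigma$ be an exchange pattern with final permutation~$g$.
The following are equivalent.
\begin{enumerate}
\item[\rm(i)] For some~$\lambda$ with pattern~$\Sigma$, both $T_{A,\lambda}$ and its dual are one-to-one.
\item[\rm(ii)] Some subsequence of the moves, applied in reverse order, takes $g(A)$ modulo~$n$ to the set of ends of~$k$ linearly independent rows~$\bar x_i$.
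\end{enumerate}
\end{prop}

\begin{proof}
Scale the words~$u_i$ so that their last nonzero entries are~$1$, and index their folds by their ends modulo~$n$.
The step belonging to $b\to b'$ then adds~$\mu$ times row~$b'$ to row~$b$.
As~$\lambda$ varies, the scalars~$\mu$ range independently over $\F\setminus\{0\}$ at exchanges and over~$\F$ at free pairs.

Let~$\Delta_J$ be the determinant of the rows indexed by~$J$ with respect to a basis of~$\cC$.
The step adds $\pm\mu\Delta_{J'}$ to~$\Delta_J$ if the move takes~$J$ to~$J'$, and it leaves~$\Delta_J$ unchanged if the move is not applicable.
So the final $\Delta_{g(A)}$ is a polynomial of degree at most one in each~$\mu$.
Different subsequences contribute different monomials, and hence the polynomial is nonzero exactly when~(ii) holds.
A nonzero polynomial of this kind cannot vanish on a product of sets with at least two elements each.
Now apply Theorem~\ref{T-main}(a) and Lemma~\ref{L-prod}(a).
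\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Intrinsic Characterization of KV-Trellises}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on let~$\cC$ have full support.
The KV-trellises are then the trellises $T_{A,0}$ with~$k$ independent selected rows, for all possible choices of the~$x_i$.
They are reduced, one-to-one and connected.

An exchange at $(a,c)$ increases $\sum_{i=0}^{n-1}(g(i)-i)^2$ by $2(c-a)(g(c)-g(a))>0$, where~$g$ is taken before the exchange.
Thus Theorem~\ref{T-main}(b) yields an inequality for any two mutually dual products representing~$\cC$ and~$\cC^\perp$.
If their spans have lengths~$m_j$ and~$\hat m_j$, then
\begin{equation}\label{e-sq}
    \sum_jm_j^2+\sum_j(n-\hat m_j)^2\ \ge\ \sum_{i=0}^{n-1}(f(i)-i)^2,
\end{equation}
with equality if and only if no exchange occurs.

Condition~(ii) below refers neither to generators nor to the dual.
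It is weaker than requiring the zero-labeled paths of a fragment to vanish, which is the kind of observability studied in~\cite{GF13,CB15}.

\begin{theo}\label{T-KV}
For a reduced, connected, one-to-one trellis~$T$ of~$\cC$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $T$ is isomorphic to a KV-trellis.
\item[\rm(ii)] Every zero-labeled path with at most~$n$ edges lies on a cycle. (The cycle need not be zero-labeled.)
\item[\rm(iii)] $T\cong T_{A,\lambda}$ for a weighted selection without exchanges.
\item[\rm(iv)] $T^\circ$ is a product, and equality holds in~\eqref{e-sq}.
\end{enumerate}
\end{theo}

\begin{proof}
Since~$T$ is connected, it has no loops.
So (iii)~$\Leftrightarrow$~(iv) follows from Theorem~\ref{T-main} and the discussion above.

(iii)~$\Rightarrow$~(i)
Each~$u_a$ has span $(a,f(a)]$ and is thus a possible choice for~$x_a$.
The selected rows form a basis of~$\cC$, because~$T$ is one-to-one and has no loops.

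(i)~$\Rightarrow$~(iii)
By Theorem~\ref{T-main}(a), applied to the generators of~$T$, the dual is a product.
Hence $T\cong T_{A,\lambda}$ for our fixed~$x_i$.
The spans are characteristic, so $g=f$ on~$A$.
The values $g(a)$, $a\in A$, never decrease, and an exchange increases one of them.
Therefore no exchange occurs.

(i)~$\Rightarrow$~(ii)
Choose the~$x_i$ such that $T=T_{A,0}$.
Consider a zero-labeled path with edges at the positions $I=[i,j]$.
It comes from a parameter~$\xi$ supported on those $a\in A$ for which $[a,f(a)]$ meets~$I$, and $w=\sum_a\xi_ax_a$ vanishes on~$I$.
If both $a-n$ and~$a$ are such indices, then $i\le f(a)-n$ and $a\le j$.
So~$y_a$ is supported in~$I$, and~\eqref{e-pair} gives
\[
     0=\ip{w,y_a}=\xi_a-\xi_{a-n}.
\]
Hence the values of~$\xi$ at these indices extend to a periodic parameter, which gives the desired cycle.

(ii)~$\Rightarrow$~(i)
By subtracting a cycle, we see that every path with at most~$n$ edges whose labels agree with a codeword lies on a cycle.
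Factor~$T$ by Theorem~\ref{T-fact}, and discard redundant factors of length zero as in the proof of Lemma~\ref{L-prod}(b).
Since~$T$ is one-to-one, the folds of the remaining orbits form a basis of~$\cC$.
It suffices to show that the words have characteristic spans, equal to their intervals, and distinct starts.

Let $u\in\cB$ have the interval $[a,b]$.
If $a=b$, its span is characteristic.
Let $a<b$, and consider paths with edges at the positions $I=[b,a+n]$.
They have at most~$n$ edges.
The first state of such a path shows~$\xi_u$ and the last one shows~$\xi_{Du}$.
Thus
\begin{equation}\label{e-nocycle}
   \text{a path on $I$ with $\xi_u=1$ and $\xi_{Du}=0$ lies on no cycle.}
\end{equation}
Suppose that~$u$ vanishes at~$a$ or that $f(a)<b$.
Subtracting a multiple of~$x_a$ if necessary, we find $u'\in U$ that is supported in $[a+1,b]$ and agrees with~$u$ at~$b$.
On~$I$, the labels of the path of~$u$ then agree with the codeword~$\bar u'$.
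This contradicts~\eqref{e-nocycle}.
Hence~$u$ starts at~$a$, and $b\le f(a)\le\omega(u)\le b$.

A second member $u''\in\cB$ starting at~$a$ would also end at~$b$.
For a suitable~$\mu$, the path with $\xi_u=1$, $\xi_{u''}=\mu$ and all other parameters zero would be zero-labeled on~$I$.
This again contradicts~\eqref{e-nocycle}.
\end{proof}

In some cases the span lengths alone force the KV-property.

\begin{cor}
Let~$T$ represent~$\cC$, and let~$T$ and~$T^\circ$ be reduced and one-to-one.
If $m+\hat m\le n+1$ for all span lengths~$m$ of~$T$ and~$\hat m$ of~$T^\circ$, then~$T$ is isomorphic to a KV-trellis.
The bound $n+1$ cannot be replaced by $n+2$.
\end{cor}

\begin{proof}
By Theorem~\ref{T-main}(b), $T\cong T_{A,\lambda}$.
Since both trellises are one-to-one, $|A_0|\le k$ and $n-|A_0|\le n-k$.
So $|A_0|=k$ and~$T$ has no loops, whence it is connected.
Suppose that exchanges occur, and let $(a,c)$ be one in the last round that has any.
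The final values satisfy $g(a)>g(c)$.
The lengths of~$u_a$ and~$v_c$ then add up to
\[
     n+(c-a)+(g(a)-g(c))\ge n+2,
\]
a contradiction.
Thus Theorem~\ref{T-KV} applies.
The second line of Example~\ref{E-six} proves the last statement.
\end{proof}

\section*{Some Open Problems}
\begin{itemize}
\item[--] Theorems~\ref{T-main} and~\ref{T-count} hold over every finite field, but Proposition~\ref{P-one} needs $q\ge3$.
Over~$\F_2$ the weight of an exchange is forced, and different subsequences of moves may cancel.
Is there a binary criterion that avoids evaluating the determinant?
\item[--] Can local irreducibility on long fragments, which was left open in~\cite{GF13}, be read off from the weighted selection?
\end{itemize}

\end{document}
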